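\documentclass{amsart}
\usepackage[matrix,arrow]{xy}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{barprop}{Proposition \ref{P:bar}}
\newtheorem*{smallprop}{Proposition \ref{P:small}}
\newtheorem*{orbitprop}{Proposition \ref{P:orbits}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Gbar}{\overline{G}}
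\newcommand{\Hbar}{\overline{H}}
\newcommand{\pc}{^{\wedge}_{p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\inter}{\operatorname{int}}

\title{Cyclic structures on little disks operads with a group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a representation, of dimension at least three, of a compact connected Lie group $G$. We prove that the operad of $G$-framed little disks in $V$ is equivalent to a cyclic operad if and only if $V$ is the isotropy representation of a transitive action on a sphere. To do so, we attach a Segal groupoid to each cyclic structure, and we extend the Montgomery--Samelson--Borel classification of transitive actions from Lie groups to spherical fibrations.
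\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many of the operads which occur in topology carry more symmetry than the definition of an operad records. One possibility is that a group acts on the spaces of operations. Bergner and Hackney \cite{bh} study such actions by means of Segal conditions on diagrams of spaces, with a definition of action chosen to include the rotations of the framed little disks. Another possibility is that the output of an operation can be exchanged with its inputs. This leads to the cyclic operads of Getzler and Kapranov \cite{gk}, which are the operads whose algebras can carry invariant inner products. Doherty and Hackney \cite{dh} have shown that these also have Segal models.

For little disks, the two kinds of symmetry are linked. In even dimensions the little disks operad is not cyclic, even in homology \cite[3.18]{gk}. However, Budney \cite{budney} proved that in every dimension $n$ it becomes equivalent to a cyclic operad once the disks are allowed to rotate by $SO(n)$. Between these extremes lie the operads $\D_V\rtimes G$ of Salvatore and Wahl \cite{sw}, one for each orthogonal representation $V$ of a group $G$. They describe disks with a complex, quaternionic, spin, or exceptional structure. We ask which group actions produce a cyclic operad, and our main result gives the answer for all compact connected Lie groups.

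\begin{thm}\label{T:main}
Let $G$ be a compact connected Lie group and let $V$ be an orthogonal representation of $G$ of dimension $n\geq 3$. The following are equivalent.
\begin{enumerate}
\item The operad $\D_V\rtimes G$ is equivalent to the underlying operad of a cyclic operad with one color.
\item The operad $\D_V\rtimes G$ is equivalent to the underlying operad of a colored cyclic operad.
\item Some compact Lie group acts linearly and transitively on $S^n$ with isotropy group $G$ and isotropy representation $V$.
\item The image $\Gbar$ of $G$ in $SO(V)$ appears in Table~\ref{Tab:list}.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\begin{tabular}{c|c|c|c}
$n$ & $\Gbar$ & $V$ & $\Hbar$ \\ \hline
$n$ & $SO(n)$ & $\R^n$ & $SO(n+1)$ \\
$2m-1$ & $SU(m-1)$ & $\C^{m-1}\oplus\R$ & $SU(m)$ \\
$2m-1$ & $U(m-1)$ & $\C^{m-1}\oplus\R$ & $U(m)$ \\
$4r-1$ & $Sp(r-1)$ & $\HH^{r-1}\oplus\operatorname{Im}\HH$ & $Sp(r)$ \\
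$4r-1$ & $Sp(r-1)U(1)$ & $\HH^{r-1}\oplus\operatorname{Im}\HH$ & $Sp(r)U(1)$ \\
$4r-1$ & $Sp(r-1)Sp(1)$ & $\HH^{r-1}\oplus\operatorname{Im}\HH$ & $Sp(r)Sp(1)$ \\
$6$ & $SU(3)$ & $\C^3$ & $G_2$ \\
$7$ & $G_2$ & $\R^7$ & $\Spin(7)$ \\
$15$ & $\Spin(7)$ & $\R^7\oplus\R^8$ & $\Spin(9)$
\end{tabular}
\medskip
\caption{Isotropy representations of the spheres $S^n=\Hbar/\Gbar$. Here $m\geq2$ and $r\geq1$. The factors $U(1)\subset Sp(1)$ act on $\HH^{r-1}$ by right multiplication and on $\operatorname{Im}\HH$ by conjugation.}\label{Tab:list}
\end{table}

For instance, if $V$ is irreducible and $\Gbar\neq SO(V)$, then there are exactly two cyclic examples, given by $SU(3)$ in dimension six and $G_2$ in dimension seven. The $U(m)$-framed little $2m$-disks operad is not cyclic for any $m\geq2$, although the $U(m)$-framed little $(2m+1)$-disks operad always is. By \cite{dh}, condition (2) can equally well be read in terms of cyclic quasi-operads or complete cyclic dendroidal Segal spaces.

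The main difficulty is to produce a transitive action from a cyclic structure which is given only abstractly. We first produce one up to homotopy. Write $S^V$ for the one-point compactification of $V$. We call $V$ a \emph{homotopy isotropy representation} if there is a map $q\colon BG\to B$, with $B$ connected, whose homotopy pullback along itself is equivalent over $BG$ to the Borel construction $(S^V)_{hG}$. The homotopy fiber of $q$ is then a sphere. If $H$ acts linearly on $S^n=H/G$, then $BG\to BH$ is such a map.

\begin{thm}\label{T:groupoid}
Let $V\neq0$ be an orthogonal representation of a compact Lie group $G$. If $\D_V\rtimes G$ is equivalent to the underlying operad of a colored cyclic operad, then $V$ is a homotopy isotropy representation.
\end{thm}

Table~\ref{Tab:list} comes from the classification of transitive actions on spheres by Montgomery and Samelson \cite{ms} and Borel \cite{borel}. That classification cannot be applied to $q$, since $\Omega B$ need not be a Lie group; even $S^3$ has uncountably many loop structures \cite{rector}. Our last result shows that passing from Lie groups to loop spaces does not lengthen the list.

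\begin{thm}\label{T:msb}
Let $V$ be a homotopy isotropy representation, of dimension at least three, of a compact connected Lie group $G$. Then the image of $G$ in $SO(V)$ appears in Table~\ref{Tab:list}.
\end{thm}

Several ingredients come from earlier work. Our cyclic operads are built from Budney's operad of conformal balls. Dividing a configuration space of a sphere by a group to reveal an extra symmetry is an idea which appears, for $SU(2)$, in \cite{mpy} and \cite{er}. Willwacher \cite{willwacher} studies a cyclic operad through its underlying right module, as we do here. We recognize a groupoid by the Bousfield--Segal maps, which are used to encode groups in \cite{addinverse} and \cite{bh}. The proof of Theorem~\ref{T:msb} rests on Dwyer and Wilkerson's theory of $p$-compact groups \cite{dw}.

Section~\ref{S:background} fixes definitions and states the results we quote. In Section~\ref{S:construction} we construct the cyclic operads, and in Section~\ref{S:groupoid} we prove Theorem~\ref{T:groupoid}. We then compute the weights of a homotopy isotropy representation in Section~\ref{S:weights}, and deduce Theorems~\ref{T:msb} and \ref{T:main} in Section~\ref{S:comparison}. Three technical proofs are collected in Section~\ref{S:technical}.

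\section{Background}\label{S:background}

Our operads have operations of all arities, including zero, and their inputs are indexed by finite sets. We regard topological operads as simplicial operads by taking singular complexes. Colored simplicial operads form a model category \cite{cm}, in which a map is a weak equivalence if it is a weak equivalence on all spaces of operations and is essentially surjective on homotopy categories of unary operations. Two operads are \emph{equivalent} if they are connected by such maps.

\subsection{Framed little disks}

Let $V$ be an orthogonal representation of a compact Lie group $G$. Let $D\subset V$ be the closed unit disk and put $D'=S^V\setminus\inter D$. The group $A_G=V\rtimes(\R_{>0}\times G)$ acts on $S^V$ by the maps $v\mapsto b+tgv$, and the inclusion $G\to A_G$ is a homotopy equivalence.

\begin{defn}
For a finite set $S$, let $O^\circ(S)\subset A_G^S$ consist of the families $(a_s)$ for which the disks $a_s(D)$ are pairwise disjoint and lie in $\inter D$. The operad $O=\D_V\rtimes G$ has $O(S)=O^\circ(S)$, except that we adjoin the subgroup $G\subset A_G$ when $|S|=1$. Composing $(a_s)$ with $(a'_t)$ at the input $s_0$ replaces $a_{s_0}$ by the products $a_{s_0}a'_t$.
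\end{defn}

As a space, $O(S)=\D_V(S)\times G^S$, where $\D_V$ is the operad obtained from the trivial group. In \cite{sw} the disks are allowed to touch. Shrinking the disks shows that $O$ is equivalent to that operad, and that $O^\circ(S)\to O(S)$ is a homotopy equivalence.

\subsection{Cyclic operads}

We follow \cite[\S3]{dh}. A \emph{colored cyclic operad} $P$ has a set of colors with an involution $c\mapsto c^\dagger$, and a space $P((c_s)_{s\in S})$ for each nonempty finite family of colors, functorial in bijections of $S$. We call the elements of $S$ \emph{entries}. There are units in $P(c^\dagger,c)$, and an entry of color $c$ of one operation can be glued to an entry of color $c^\dagger$ of another, provided some entry remains. Gluing is unital, associative, equivariant, and symmetric in the two operations. With one color we recover the definition of \cite{gk}. The \emph{underlying operad} $FP$ is given by
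\[ FP(c_1,\dots,c_k;c)=P(c^\dagger,c_1,\dots,c_k). \]
We write $c^S$ for the constant family indexed by $S$.

\subsection{\texorpdfstring{$p$}{p}-compact groups}

We write $X\pc$ for the Bousfield--Kan completion of $X$. It preserves fibrations with connected fiber and simply connected base \cite[II.5.1]{bk}. A \emph{reflection} is a linear map of finite order whose fixed space is a hyperplane, and a \emph{root} of a reflection is a linear form defining that hyperplane. We write $\Q_p[\fa]$ for the ring of polynomial functions on a vector space $\fa$. The \emph{degrees} of a finite reflection group are the degrees of the polynomial generators of its invariants; a trivial summand contributes the degree $1$.

\begin{thm}[{\cite[\S\S2, 8, 9]{dw}}]\label{T:dw}
Let $B$ be a simply connected $p$-complete space such that $H^*(\Omega B;\F_p)$ is finite. There are a finitely generated free $\Z_p$-module $L_B$, a finite group $W\subset GL(L_B)$ generated by reflections, and a map $K(L_B,2)\to B$, invariant under $W$ up to homotopy, with the following properties.
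\begin{enumerate}
\item The map induces an isomorphism $H^*(B;\Z_p)\otimes\Q\cong\Q_p[\fa]^W$, where $\fa=L_B\otimes\Q$.
\item If $L$ is a finitely generated free $\Z_p$-module, then every map $K(L,2)\to B$ factors through $K(L_B,2)$ up to homotopy.
\item The ring $H^*(B;\F_p)$ is Noetherian, and $H^*(K(L_B,2);\F_p)$ is a finite module over it.
\end{enumerate}
\end{thm}

At the prime $2$, reflections have order two. Every irreducible finite reflection group over $\Q_2$ is either a Weyl group or the group $G_{24}$ \cite{ce}. The latter has order $336$ and degrees $4,6,14$; its reflections form one conjugacy class, and its proper parabolic subgroups have order at most $8$ \cite{lt}.

We also need the following forms of the Sullivan conjecture. For finite $p$-groups see \cite{dz} and \cite{lannes}; the extension to tori is due to Notbohm \cite{not1}, \cite{not2}.

\begin{thm}\label{T:sullivan}
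Let $T'$ be a torus in a compact connected Lie group $G$, with centralizer $C$, and let $V$ be a representation of $G$ with $V^{T'}\neq0$. The natural map from $BC\pc$ to the component of the inclusion in $\map(BT',BG\pc)$ is a weak equivalence. So is the natural map from $(S^{V^{T'}})\pc$ to the homotopy fixed points $((S^V)\pc)^{hT'}$.
\end{thm}

\section{Cyclic operads from transitive actions}\label{S:construction}

For a topological group $\Pi$, let $\Pi^\bullet$ be the operad with $\Pi^\bullet(S)=\Pi^S$, with composition given by multiplication as for $\D_V\rtimes G$. Suppose that $\iota\in\Pi$ satisfies $\iota^2=1$. Define
\[ C_\Pi(S)=\Pi\backslash\Pi^S, \]
the quotient by the diagonal left action. To glue the entry $s_0$ of $[g_s]$ to the entry $t_0$ of $[g'_t]$, choose representatives with $g'_{t_0}=g_{s_0}\iota$, and delete these two entries. This rule is symmetric because $\iota^2=1$. It is associative because, for operations arranged on a tree, representatives which match along every internal edge exist and are unique up to a common translation. The unit is $[\iota,1]$. Thus $C_\Pi$ is a cyclic operad with one color. Normalizing the output entry to be $\iota$ identifies $FC_\Pi$ with $\Pi^\bullet$.

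Identify $S^V$ with the unit sphere $S^n\subset\R^{n+1}$ by stereographic projection, so that $0$ and $\infty$ are antipodal and $D$ and $D'$ are hemispheres. Let $\Gamma$ be the group of orientation-preserving M\"obius transformations of $S^n$. It contains $A_{SO(n)}$, and $SO(n+1)$ is a maximal compact subgroup.

\begin{prop}\label{P:construct}
Let $n\geq2$, and let a compact Lie group $H$ act transitively on $S^n$ through a homomorphism to $SO(n+1)$. Let $G$ be the stabilizer of $0$ and let $V$ be the isotropy representation. If there is an element $\iota\in H$ with $\iota^2=1$ and $\iota(0)=\infty$, then $\D_V\rtimes G$ is equivalent to the underlying operad of a cyclic operad with one color.
\end{prop}

\begin{proof}
The element $\iota$ and its image in $\Gamma$ give a map of cyclic operads $C_H\to C_\Gamma$. Let $\mathcal B(S)\subset C_\Gamma(S)$ consist of the classes $[g_s]$ for which the disks $g_s(D)$ have disjoint interiors. Since $\iota(D)=D'$, these spaces contain the unit and are closed under gluing. The operad $F\mathcal B$ is Budney's operad of conformal balls. Define
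\[ P=\mathcal B\times^h_{C_\Gamma}C_H, \]
where the homotopy pullback is formed in each arity using paths. It is a cyclic operad because path spaces commute with products.

Put $O=\D_V\rtimes G$. The commutative diagram of operads
\[ \xymatrix{ O \ar[r]\ar[d] & A_G^\bullet \ar[d] & G^\bullet \ar[l]\ar[d] \\
F\mathcal B \ar[r] & \Gamma^\bullet & H^\bullet \ar[l] } \]
gives maps $O\leftarrow O\times^h_{A_G^\bullet}G^\bullet\rightarrow FP$. The first is a weak equivalence because $G\to A_G$ is. With $O'=\D_V\rtimes SO(n)$ and $A'=A_{SO(n)}$, the second factors in arity $k$ as
\[ O(k)\times^h_{A_G^k}G^k\to O'(k)\times^h_{(A')^k}G^k\to O'(k)\times^h_{\Gamma^k}H^k\to F\mathcal B(k)\times^h_{\Gamma^k}H^k. \]
The first map here is a weak equivalence, since its source and target are compatibly equivalent to $\D_V(k)\times G^k$. For the second, observe that $H\to SO(n+1)$ is a map of bundles over $S^n$, with fibers $G$ and $SO(n)$. Hence $G$ is the homotopy pullback of $SO(n)\to SO(n+1)\leftarrow H$, and therefore of $A'\to\Gamma\leftarrow H$. The third is a weak equivalence because $O'(k)\to F\mathcal B(k)$ is one \cite[1.1]{budney}.
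\end{proof}

To apply this result to representations which are not faithful, we need to lift the transitive groups in Table~\ref{Tab:list}.

\begin{lem}\label{L:lift}
Let $G$ be compact and connected, let $n\geq3$, and suppose that $\Gbar$ appears in Table~\ref{Tab:list}. Then there are $H$ and $\iota$ as in Proposition~\ref{P:construct}, with isotropy group $G$ and isotropy representation $V$.
\end{lem}

\begin{proof}
Let $H_1$ be the universal cover of the group $\Hbar$ in the table, and let $\pi$ be the kernel of $H_1\to\Hbar$. Since $S^n$ is $2$-connected, the stabilizer $G_1\subset H_1$ of $0$ is the universal cover of $\Gbar$. Let $K$ be the kernel of $G\to\Gbar$. An ideal complementary to the Lie algebra of $K$ determines a homomorphism $j\colon G_1\to G$ over $\Gbar$. Its image commutes with $K$, because $K$ acts trivially on that ideal. Thus $G=(G_1\times K)/\pi$, where $\pi$ is embedded centrally by $\gamma\mapsto(\gamma,j(\gamma)^{-1})$. The group $H=(H_1\times K)/\pi$ is an extension of $\Hbar$ by $K$, and the stabilizer of $0$ in it is $G$.

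The group $H_1$ contains an element of order two which acts nontrivially on $\R^{n+1}$. In $\Spin(n+1)$, take a product of four orthonormal vectors. In every other row, $\Hbar$ contains a nontrivial compact simply connected group, which lifts to $H_1$, and any element of order two in it will do. Such an element sends some unit vector to its negative. By transitivity, a conjugate of it sends $0$ to $\infty$.
\end{proof}

\section{The Segal groupoid of a cyclic operad}\label{S:groupoid}

In this section we associate a simplicial space to a cyclic operad. We then show that, once a vertex has been singled out, it can be described using only the underlying operad.

We write $\Br(M,\EE,L)$ for the two-sided bar construction of a simplicial category $\EE$ with a contravariant functor $M$ and a covariant functor $L$. It preserves objectwise weak equivalences in all three variables and homotopy colimits in $M$, and $\Br(\EE(-,T),\EE,L)\simeq L(T)$. All finite sets are taken from a fixed set of representatives.

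\begin{defn}
Let $P$ be a colored cyclic operad and let $c$ be a color. Let $\EE$ be the simplicial category whose objects are nonempty finite sets, with
\[ \EE(S,T)=\coprod_{f\colon S\to T}\ \prod_{t\in T}P(c^\dagger,c^{f^{-1}(t)}) \]
and composition given by gluing. Gluing also makes $M_P(S)=P(c^S)$ a contravariant functor on $\EE$. For a nonempty finite set $J$, define
\[ N_P(J)=\Br(M_P,\EE,\Hom(J,-)). \]
\end{defn}

Then $N_P$ is a contravariant functor of $J$, and so it restricts to a simplicial space.

For a pointed set $S$, write $S^\circ=S\setminus\{*\}$. The following category is a form of the one which indexes infinitesimal bimodules \cite{at}.

\begin{defn}
Let $Q$ be a colored operad and let $c$ and $d$ be colors. Let $\II$ be the simplicial category whose objects are finite pointed sets, with
\[ \II(S,T)=\coprod_{f}\ Q(d,c^{f^{-1}(*)^\circ};d)\times\prod_{t\in T^\circ}Q(c^{f^{-1}(t)};c), \]
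where $f$ ranges over the pointed maps $S\to T$. We write a morphism as $(f,y,(x_t))$, and denote the distinguished input of $y$ by $\diamond$. Its composite with a morphism $(g,y',(x'_u))$ out of $T$ has components
\[ y\circ_\diamond\big(y'\circ(x_t)_{t\in g^{-1}(*)^\circ}\big)\qquad\text{and}\qquad x'_u\circ(x_t)_{t\in g^{-1}(u)}. \]
The rule $m\mapsto y\circ_\diamond(m\circ(x_t))$ makes $M_Q(T)=Q(c^{T^\circ};d)$ a contravariant functor on $\II$. For a finite set $I$, define
\[ Z_{Q,c,d}(I)=\Br(M_Q,\II,\Hom(I,-)). \]
\end{defn}

A map of operads which is a weak equivalence on all spaces of operations induces weak equivalences on these spaces, naturally in $I$.

\begin{lem}\label{L:reroot}
There is an isomorphism $N_P(I\amalg\{*\})\cong Z_{FP,c,c^\dagger}(I)$, natural in $I$.
\end{lem}

\begin{proof}
A simplex of the bar construction on the left consists of a chain of morphisms $S_0\to\dots\to S_k$ in $\EE$, an element of $M_P(S_k)$, and a function $I\amalg\{*\}\to S_0$. Giving the image of $*$ is the same as giving compatible base points in all the $S_i$.

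Consider a morphism of $\EE$ lying over a pointed map $f\colon S\to T$. Its factor at the base point of $T$ has an entry of color $c^\dagger$, an entry $*$ of color $c$, and entries of color $c$ indexed by $f^{-1}(*)^\circ$. Regard $*$ as the output, and the entry of color $c^\dagger$ as the input $\diamond$. This identifies the factor with $FP(c^\dagger,c^{f^{-1}(*)^\circ};c^\dagger)$. In the same way, $M_P(S)=FP(c^{S^\circ};c^\dagger)$. Under these identifications, composition in $\EE$ and composition in $\II$ glue the same pairs of entries, as do the two actions. Since gluing is symmetric and associative, the bar constructions agree.
\end{proof}

For little disks we can compute this functor. The proof is given in Section~\ref{S:barproof}.

\begin{prop}\label{P:bar}
For $O=\D_V\rtimes G$, with $c=d$ its only color, there is a chain of weak equivalences $Z_O(I)\simeq((S^V)^I)_{hG}$, natural in $I$.
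\end{prop}

\begin{proof}[Proof of Theorem~\ref{T:groupoid}]
Suppose that $FP$ is equivalent to $O=\D_V\rtimes G$. Since $O$ is fibrant, there are weak equivalences $FP\leftarrow Q\to O$, where the first is an acyclic fibration and hence is surjective on colors. Choose a color $c$ of $P$, and lift $c$ and $c^\dagger$ to $Q$. Lemma~\ref{L:reroot} and Proposition~\ref{P:bar} give
\begin{equation}\label{E:nerve} N_P(I\amalg\{*\})\simeq((S^V)^I)_{hG}, \end{equation}
naturally in $I$. In particular, the Bousfield--Segal maps of $N_P$, which are induced by the edges leaving the vertex $0$, are weak equivalences onto the homotopy fiber products over $N_P([0])\simeq BG$.

More generally, any element of a finite set can serve as the base point. So, if $J=J_1\cup J_2$ and $J_1\cap J_2=\{j\}$, then \eqref{E:nerve} shows that
\[ N_P(J)\to N_P(J_1)\times^h_{N_P(\{j\})}N_P(J_2) \]
is a weak equivalence. This says that the simplicial space $N_P$ is a groupoid object \cite[6.1.2.6]{htt}. Let $B$ be its realization. Groupoid objects in spaces are effective \cite[6.1.0.6]{htt}, so $N_P([1])$ is the homotopy pullback of $q\colon N_P([0])\to B$ along itself. By \eqref{E:nerve}, the projection $N_P([1])\to N_P(\{0\})$ is equivalent to $(S^V)_{hG}\to BG$.
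\end{proof}

\begin{rem}
For the associative operad, the category of elements of $M_P$ is Connes' cyclic category, and the argument recovers the fact that its classifying space is $BS^1$ \cite{connes}.
\end{rem}

\section{The weights of a homotopy isotropy representation}\label{S:weights}

From now on $G$ is compact and connected, with maximal torus $T$ and Weyl group $W_G$. We work at one prime at a time.

\begin{defn}
A representation $V\neq0$ of $G$ is \emph{$p$-isotropic} if there are a simply connected $p$-complete space $B$ and a map $q\colon BG\pc\to B$ whose homotopy pullback along itself is equivalent over $BG\pc$ to $((S^V)_{hG})\pc$. It is \emph{locally isotropic} if it is $p$-isotropic for every prime $p$.
\end{defn}

The homotopy fiber of $q$ is $(S^n)\pc$. Completing the map $BG\to B$ shows that a homotopy isotropy representation is locally isotropic. The advantage of the local notion is that it passes to centralizers.

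\begin{lem}\label{L:inherit}
Let $V$ be $p$-isotropic.
\begin{enumerate}
\item If $T'\subset T$ is a subtorus with centralizer $C$, and $V^{T'}\neq0$, then $V^{T'}$ is a $p$-isotropic representation of $C$.
\item If $n\geq3$, then $V$ is a $p$-isotropic representation of the universal cover $\widetilde G$ of the commutator subgroup of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply $\map(BT',-)$ to the homotopy pullback square, and let $B'$ be the component of $\map(BT',B)$ containing the restriction of $q$. The homotopy fiber of $\map(BT',BG\pc)\to\map(BT',B)$ over this point is $((S^V)\pc)^{hT'}$. By Theorem~\ref{T:sullivan} it is $(S^{V^{T'}})\pc$, which is connected. So the preimage of $B'$ is connected, and it must be the component $BC\pc$. We obtain a map $q'\colon BC\pc\to B'$.

The homotopy pullback of $q'$ along itself is the part of $\map(BT',((S^V)_{hG})\pc)$ lying over $BC\pc$. It receives a map from $((S^{V^{T'}})_{hC})\pc$ which is a weak equivalence on fibers. Finally, $B'$ is simply connected because $C$ and the fiber of $q'$ are connected. It is local for mod $p$ homology because $B$ is, and hence it is $p$-complete.

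For (2), the map $q$ is an isomorphism on $\pi_2$. Its pullback to the $2$-connected cover of $B$ therefore has as total space the $2$-connected cover of $BG\pc$, which is $B\widetilde G\pc$.
\end{proof}

For the rest of the section, fix a $p$-isotropic representation $V$ with $n\geq3$. The fibration $G\pc\to\Omega B\to(S^n)\pc$ shows that Theorem~\ref{T:dw} applies to $B$. We use its notation and put $R=\Q_p[\fa]^W$.

The spherical fibration $q$ has a Thom class, an Euler class $e\in H^{n+1}(B;\Z_p)$, and a Gysin sequence. By the Gysin sequence, $H^*(BG;\F_p)$ is finite over $H^*(B;\F_p)$, and hence so is $H^*(BT;\F_p)$. Let $L=\pi_1(T)\otimes\Z_p$ and $\ft=L\otimes\Q$, and factor $BT\pc\to B$ through $K(L_B,2)$. By finiteness, $L/p\to L_B/p$ is injective. We can thus regard $L$ as a direct summand of $L_B$, and $\ft$ as a subspace of $\fa$.

The nonzero weights of $V\otimes\C$ occur in opposite pairs. We list one member of each pair, with multiplicity, as $\nu_1,\nu_2,\dots\in\ft^*$.

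\begin{lem}\label{L:factor}
Let $n$ be odd and let $T'\subset T$ be a subtorus. The image of $e$ in the polynomial ring $H^*(K(L_B,2);\Z_p)$ factors as $\theta_{T'}\,e_{T'}$, where
\begin{enumerate}
\item the restriction of $\theta_{T'}$ to $\ft$ is a unit of $\Z_p$ times the product of those $\nu_i$ which are nontrivial on $T'$, and
\item the polynomial $e_{T'}$ is invariant under translation by $\pi_1(T')$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $n$ is odd, $V^{T'}\neq0$, and we have the spherical fibration $q'\colon BC\pc\to B'$ from the proof of Lemma~\ref{L:inherit}. Let $e'$ be its Euler class. Evaluation at the base point gives a map of fibrations from $q'$ to $q$. The Thom class of $q$ pulls back to $\theta$ times that of $q'$, for some $\theta\in H^*(B';\Z_p)$, and so $e$ pulls back to $\theta e'$. Over $BC\pc$ this map of fibrations is the inclusion of $S^{V^{T'}}$ in $S^V$. Hence $(q')^*\theta$ is a unit times the Euler class of $V/V^{T'}$.

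Addition gives a map $BT'\times K(L_B,2)\to K(L_B,2)\to B$. Its adjoint $j\colon K(L_B,2)\to B'$ lifts the original map to $B$, and agrees with $q'$ on $BT$. Put $\theta_{T'}=j^*\theta$ and $e_{T'}=j^*e'$, so that (1) holds. The group $BT'$ acts on mapping spaces out of $BT'$ by translation. The map $q'$ is equivariant, so the action map $BT'\times B'\to B'$ pulls $e'$ back to $1\otimes e'$. Since $j$ is also equivariant, (2) follows.
\end{proof}

\begin{prop}\label{P:odd}
Suppose that $n=2m-1$. Then $L$ is the kernel of a primitive element $\lambda\in L_B^*$. Let $\mu_1=\lambda,\mu_2,\dots,\mu_N$ be elements of the orbit $W\lambda$, one on each line which meets the orbit. Let $a$ be the order of the pointwise stabilizer of $\ft$ in $W$.
\begin{enumerate}
\item The degrees of $W$ are those of $W_G$ together with $m$, and $W_G$ is the group induced on $\ft$ by the setwise stabilizer of $\ft$ in $W$.
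\item The class $e$ is a nonzero scalar multiple of $(\mu_1\cdots\mu_N)^a$. In particular, $m=aN$.
\item We have $\dim V^T=2a-1$. Up to nonzero scalars, the weights $\nu_i$ are the restrictions of $\mu_2,\dots,\mu_N$ to $\ft$, each taken $a$ times.
\end{enumerate}
\end{prop}

\begin{proof}
Both $R$ and $\Q_p[\ft]^{W_G}$ lie in even cohomological degrees. The Gysin sequence therefore shows that $e\neq0$ and that restriction induces an isomorphism $R/(e)\cong\Q_p[\ft]^{W_G}$. Comparing Poincar\'e series gives the statement about degrees. In particular $\dim\fa=\dim\ft+1$, which gives $\lambda$.

An element of $W$ which preserves $\ft$ fixes $R|_{\ft}=\Q_p[\ft]^{W_G}$, and so acts on $\ft$ as an element of $W_G$. Conversely, let $w\in W_G$. For each $x\in\ft$, all elements of $R$ agree on $x$ and $wx$, so $wx=w'x$ for some $w'\in W$. As $\ft$ is not a finite union of proper subspaces, a single $w'$ works for all $x$. This proves (1).

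The ideal $(e)\subset R$ consists of the invariants divisible by $\lambda$. The pointwise stabilizer of $\ft$ is cyclic and acts faithfully on the line of $\lambda$. So such an invariant is divisible by $\lambda^a$, and hence by $f=(\mu_1\cdots\mu_N)^a$. To prove (2), it remains to see that $f$ is invariant. A reflection $s\in W$ multiplies $f$ by a scalar. If no $\mu_j$ is a root of $s$, then $f$ is nonzero on the fixed hyperplane of $s$, and the scalar is $1$. If $\mu_j$ is a root of $s$, then $s$ fixes $\mu_j^a$, and the same reasoning applies to $f/\mu_j^a$.

For (3), apply Lemma~\ref{L:factor} with $T'=T$. The polynomial $e_T$ is invariant under translation by $\ft$, so it is a scalar multiple of a power of $\lambda$. The polynomial $\theta_T$ is nonzero on $\ft$. By (2), it follows that $\theta_T$ is a scalar multiple of $(\mu_2\cdots\mu_N)^a$. Restrict to $\ft$ and use unique factorization to identify the weights. Finally, $\dim V^T=n-2a(N-1)=2a-1$.
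\end{proof}

\begin{prop}\label{P:even}
Suppose that $n$ is even and $p=2$. Then $\ft=\fa$, and $W_G$ is a subgroup of index two in $W$. Moreover $V^T=0$, and the weights $\nu_i$ are roots of the reflections in $W\setminus W_G$, one for each such reflection.
\end{prop}

\begin{proof}
The Euler class has odd degree and so vanishes rationally. By the Gysin sequence, $\Q_2[\ft]^{W_G}$ is a free $R$-module on $1$ and a class $\delta$, of polynomial degree $n/2$, which is nonzero on the fiber. Hence $\ft=\fa$, and $W_G$ has index two in $W$ by Galois theory. We may choose $\delta$ to generate the $R$-module of polynomials on which $W$ acts by the nontrivial character of $W/W_G$. Every such polynomial is divisible by the product of the roots of the reflections in $W\setminus W_G$. That product lies in the module, by the argument used for $f$ above. So we may take $\delta$ to be this product.

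Now compute the cohomology of $(S^V)_{hG}$, as a module over $\Q_2[\ft]^{W_G}$, in two ways. As the pullback of $q$ along itself, it has a basis $1,\delta'$ with $(\delta')^2=\delta^2$, since $\delta^2\in R$. It also has a basis $1,u$, where $u$ is the Thom class of $V$ and $u^2=e(V)u$. Write $u=b+\kappa\delta'$ with $\kappa$ a nonzero scalar. The relation for $u$ gives $e(V)=2b$ and $b^2=\kappa^2\delta^2$. Thus $e(V)$ is a nonzero multiple of $\delta$. The result follows by unique factorization.
\end{proof}

These propositions determine the weights only up to scalars. To fix the scalars we use the following restrictions in low dimensions, which are proved in Section~\ref{S:smallproof}.

\begin{prop}\label{P:small}
Let $V$ be a locally isotropic representation of $G$.
\begin{enumerate}
\item If $G=SU(2)$ or $G=SU(2)\times SU(2)$, then $n\neq11$.
\item If $G=SU(2)$ and $n$ is $5$ or $7$, then $V$ is the sum of $\HH$ and a trivial representation.
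\item Suppose that the commutator subgroup of $G$ is $SU(2)$, that $n=7$, and that $V$ has three pairwise nonproportional weights $\nu_1,\nu_2,\nu_3$ which span a plane. Then $\nu_1\pm\nu_2\pm\nu_3=0$ for some choice of signs.
\end{enumerate}
\end{prop}

\section{Comparison with transitive actions on spheres}\label{S:comparison}

We prove Theorem~\ref{T:msb} for every locally isotropic representation with $n\geq3$. We use the reflection group $W$ at the prime $2$; the other primes enter only through Proposition~\ref{P:small}.

The span of the weights of $V$ is the dual of the Cartan algebra of $\Gbar$. The roots of $\Gbar$ are the roots of $G$ in this span, and its Weyl group $\overline W$ is the group induced on the span by $W_G$. The dimension of $\Gbar$ is $\sum(2d-1)$, where $d$ runs over the degrees of $\overline W$.

\begin{proof}[Proof of Theorem~\ref{T:msb} for even $n$]
Let $\chi\colon W\to\{\pm1\}$ be the character with kernel $W_G$. Since $W_G$ is generated by reflections, $\chi$ is nontrivial on exactly one irreducible factor $W_1$ of $W$. By Proposition~\ref{P:even}, the group $\overline W$ is the kernel of $\chi$ on $W_1$, and $n/2$ is the number of reflections of $W_1$ outside $\overline W$.

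If $\chi$ is nontrivial on every reflection of $W_1$, then $\overline W$ is trivial and $n=2$, which is excluded. So $W_1$ has two classes of reflections, one of which generates a subgroup of index two. The groups with two classes are $B_r$, $F_4$ and $G_2$, and the only subgroups of index two so obtained are $D_r\subset B_r$ and $A_2\subset G_2$. In the first case $n=2r$ and $\dim\Gbar=\dim SO(2r)$, so $\Gbar=SO(2r)$. In the second case $n=6$ and $\Gbar$ has Lie algebra $\mathfrak{su}(3)$, whose only nontrivial real representation of dimension six is $\C^3$.
\end{proof}

Now let $n=2m-1$, and let $M\subset\fa^*$ be the span of $W\lambda$. It is the sum of the irreducible reflection representations in which $\lambda$ has a nonzero component, and of the line spanned by the invariant component $c$ of $\lambda$ if $c\neq0$. Let $W'$ be the image of $W$ in $GL(M)$, which is a direct factor of $W$. By Proposition~\ref{P:odd}, the weights of $V$ span $M/\lambda$. The class $e$ is an indecomposable invariant and a polynomial in the elements of $M$. Hence $m=aN$ is a degree of $W'$, and the remaining degrees are those of $\overline W$.

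This condition forces the orbit of $\lambda$ to be very small. We use the usual coordinates $x_i$ for the classical groups, with $\sum x_i=0$ in type $A$, and we allow $B_1=A_1$ and $D_3=A_3$. The next result is proved in Section~\ref{S:orbitproof}.

\begin{prop}\label{P:orbits}
Up to isomorphism, the pair $(W',\lambda)$ is one of the following.
\begin{enumerate}
\item[(a)] $W'=A_{m-1}$ and $\lambda=x_m+c$, where $m\geq3$ or $c\neq0$.
\item[(b)] $W'=B_r$ and $\lambda=x_r$, where $r\geq1$ and $m=2r$.
\item[(c)] $W'=B_r$ and $\lambda=x_r+c$, where $r\geq2$, $c\neq0$, and $m=2r$.
\item[(d)] $W'=B_r\times A_1$ and $\lambda=x_r+y$, where $y$ is a root of $A_1$, $r\geq1$, and $m=2r$.
\item[(e)] $W'=D_m$ and $\lambda=x_m$, where $m\geq3$.
\item[(f)] $W'=B_r$ and $\lambda=x_1+\dots+x_r$, where $r\in\{3,4\}$ and $m=2^{r-1}$.
\item[(g)] $W'=B_2$, $c=0$, $\lambda$ is not a root, and $m=4$.
\item[(h)] $W'=G_2$ or $W'=G_2\times A_1$, and $m=6$.
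\end{enumerate}
We have $a=2$ in case \textup{(b)}, and $a=1$ in the other cases among \textup{(a)--(g)}.
\end{prop}

We use two further observations. First, let $Y$ be a subspace spanned by weights, and let $T'$ be the identity component of the common kernel of these weights. The centralizer $G_Y$ of $T'$ has as its roots the roots in $Y$, and $V_Y=V^{T'}$ has as its weights the weights in $Y$. By Lemma~\ref{L:inherit}, we can apply Proposition~\ref{P:small} to $V_Y$, as a representation of $G_Y$ or of $\widetilde G_Y$.

Second, if $\nu$ is a weight of $V\otimes\C$ and $\alpha$ is a root of $G$, then every point of $\nu+\Z\alpha$ between $\nu$ and $s_\alpha\nu$ is a weight. We call this set of weights a \emph{string}.

\begin{proof}[Proof of Theorem~\ref{T:msb} for odd $n$]
We go through the cases of Proposition~\ref{P:orbits}, reading off $\overline W$ and the lines of the weights from Proposition~\ref{P:odd}.

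\emph{Case} (a). Here $\overline W=\Sigma_{m-1}$, and the Lie algebra of $\Gbar$ is $\mathfrak{su}(m-1)$ if $c=0$ and $\mathfrak u(m-1)$ if $c\neq0$. If $m=2$, then $\Gbar$ is a circle in $SO(3)$. If $m=3$ and $c=0$, then Proposition~\ref{P:small}(2) gives $V=\C^2\oplus\R$.

Otherwise the $m-1$ lines of weights are distinct, and $\overline W$ permutes them transitively. Hence the nonzero weights are $\pm(s\epsilon_j+\kappa)$, where the $\epsilon_j$ are the weights of $\C^{m-1}$, the integer $s$ is positive, and $\kappa$ is central and vanishes exactly when $c=0$. These weights all have the same length. If $s\geq2$, then the string from $s\epsilon_1+\kappa$ to $s\epsilon_2+\kappa$ contains a shorter weight, which is nonzero because $m\geq4$ or $\kappa\neq0$. So $s=1$. Thus $V=\C^{m-1}\oplus\R$, and $\Gbar$ is $SU(m-1)$ or $U(m-1)$.

\emph{Case} (b). Here $\overline W=B_{r-1}$ and $\dim V^T=3$, and there are two pairs of weights on each coordinate axis. If $r=1$, then $\Gbar$ is the trivial group $Sp(0)$. Otherwise let $Y$ be the $x_1$-axis. Then $\widetilde G_Y=SU(2)$ and $\dim V_Y=7$. By Proposition~\ref{P:small}(2), we can rescale the coordinates so that the roots on the axes are $\pm2x_i$ and the nonzero weights are $\pm x_i$, each with multiplicity two. No weight lies between $x_i$ and $\pm x_j$ for $i\neq j$, so the other roots are $\pm x_i\pm x_j$. Thus $\Gbar=Sp(r-1)$ and $V=\HH^{r-1}\oplus\R^3$.

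\emph{Cases} (c) \emph{and} (d). In case (c), write $y=c$. Then $M/\lambda$ has basis $x_1,\dots,x_{r-1},y$. The group $\overline W$ is $B_{r-1}$ in case (c), and in case (d) it also contains the reflection $y\mapsto-y$. If $r=1$, we are in case (d) and $\Gbar=SO(3)$. So let $r\geq2$. After rescaling, the weights are
\[ \pm x_i\pm y,\qquad \pm sy,\qquad 0, \]
each with multiplicity one, for some $s\neq0$. Strings show that the roots off the coordinate axes are $\pm x_i\pm x_j$, and that in case (d) the roots on the $y$-axis are $\pm2y$. The only weight which can lie between $x_1+y$ and $-x_1+y$ is $y$. So the roots on the $x_1$-axis are $\pm x_1$ or $\pm2x_1$. Let $Y$ be the span of $x_1$ and $y$, so that $\dim V_Y=7$.

Suppose that $x_1$ is a root. In case (c), the group $\widetilde G_Y=SU(2)$ acts on $V_Y$ with even weights only, contrary to Proposition~\ref{P:small}(2). In case (d), the highest weight $x_1+y$ generates a single copy of the representation $\C^3\otimes\C^2$ of $SU(2)\times SU(2)$ in $V_Y\otimes\C$. This is impossible, since that representation is quaternionic.

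Hence $2x_1$ is a root, and the weights $\pm x_i\pm y$ give a summand $\HH^{r-1}$ of $V$. In case (d), the complement is a nontrivial three-dimensional representation of $Sp(1)$, so it is $\operatorname{Im}\HH$ and $\Gbar=Sp(r-1)Sp(1)$. In case (c), the commutator subgroup of $G_Y$ is $SU(2)$, since it has a weight $1$ on $V_Y$. Proposition~\ref{P:small}(3), applied to $x_1+y$, $-x_1+y$ and $sy$, gives $s=\pm2$. Thus $\Gbar=Sp(r-1)U(1)$, acting as in the table.

\emph{Case} (e). The degrees of $\overline W$ are $2,4,\dots,2m-2$. Hence $\dim\Gbar=\dim SO(2m-1)$, and $\Gbar=SO(2m-1)$.

\emph{Case} (f). If $r=3$, then $n=7$ and the degrees of $\overline W$ are $2,6$. So $\Gbar$ is $G_2$, acting by its only nontrivial representation of dimension seven. If $r=4$, then $n=15$ and the degrees are $2,4,6$, so the Lie algebra of $\Gbar$ is $\mathfrak{sp}(3)$ or $\mathfrak{so}(7)$. Their nontrivial irreducible real representations of dimension at most $15$ have dimensions $12,14$ and $7,8$, respectively. The zero weight has multiplicities $0,2$ and $1,0$ in them. Since $\dim V^T=1$, the only possibility is $\Spin(7)$ acting on $\R^7\oplus\R^8$.

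\emph{Cases} (g) \emph{and} (h). Let $Y$ be the span of all the weights, so that $V_Y=V$. In case (g), we have $\widetilde G_Y=SU(2)$, $n=7$, and $\dim V^T=1$, contrary to Proposition~\ref{P:small}(2). In case (h), we have $n=11$, and the degrees of $\overline W$ are $\{2\}$, $\{1,2\}$, or $\{2,2\}$. So $\widetilde G_Y$ is $SU(2)$ or $SU(2)\times SU(2)$, contrary to Proposition~\ref{P:small}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Clearly (1) implies (2). By Theorem~\ref{T:groupoid}, condition (2) implies that $V$ is a homotopy isotropy representation. So does condition (3), since then $H/G\cong S^V$ as a $G$-space. Either condition therefore implies (4), by Theorem~\ref{T:msb}. Finally, (4) implies (3) by Lemma~\ref{L:lift}, and it implies (1) by that lemma and Proposition~\ref{P:construct}.
\end{proof}

\begin{cor}
Let $G$ be any compact Lie group and let $n\geq3$. If $\D_V\rtimes G$ is equivalent to the underlying operad of a colored cyclic operad, then the image in $SO(V)$ of the identity component $G_0$ appears in Table~\ref{Tab:list}.
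\end{cor}

\begin{proof}
The map $BG\to B$ of Theorem~\ref{T:groupoid} is an isomorphism on $\pi_1$. Passing to universal covers shows that $V$ is a homotopy isotropy representation of $G_0$, and Theorem~\ref{T:msb} applies.
\end{proof}

\begin{rem}
We do not determine which component groups can occur. Nor do we classify the different cyclic structures on a given operad $\D_V\rtimes G$.
\end{rem}

\section{Technical results}\label{S:technical}

\subsection{Proof of Proposition~\ref{P:bar}}\label{S:barproof}

\begin{barprop}
For $O=\D_V\rtimes G$, there is a chain of weak equivalences $Z_O(I)\simeq((S^V)^I)_{hG}$, natural in $I$.
\end{barprop}

We interpret $\II$ as a category of embeddings of disks, one of which is centered at infinity. We then use the local-to-global argument familiar from factorization homology \cite[5.5.2]{ha}, \cite{af}. It relies on the following result \cite[A.3.1]{ha}. Let $U\mapsto X_U$ be an order-preserving map from a poset to the open subsets of a space $X$. If for each $x\in X$ the poset of those $U$ with $x\in X_U$ is weakly contractible, then $\hocolim X_U\to X$ is a weak equivalence.

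For a finite pointed set $S$, let $\Delta(S)=\coprod_{s\in S}D_s$, where $D_*=D'$ and $D_s=D$ for $s\neq*$. A morphism $\varphi=(f,y,(x_t))$ in $\II(S,T)$ determines elements $\varphi_s\in A_G$ by
\[ \varphi_s=\begin{cases} (x_{f(s)})_s & \text{if } f(s)\neq *,\\ y_\diamond^{-1}y_s & \text{if } f(s)=* \text{ and } s\neq *,\\ y_\diamond^{-1} & \text{if } s=*. \end{cases} \]
The definition of composition gives $(\psi\varphi)_s=\psi_{f(s)}\varphi_s$. Each $\varphi_s$ carries $D_s$ into $D_{f(s)}$, and together they give an embedding $\Delta(S)\to\Delta(T)$. So $\Delta$ is a covariant functor on $\II$, and the projection $\Delta(S)\to S$ is a natural homotopy equivalence.

Let $E(S)\subset A_G^S$ consist of the families $(a_s)$ for which the resulting map $\Delta(S)\to S^V$ is injective. The formula $(\varphi^*a)_s=a_{f(s)}\varphi_s$ makes $E$ a contravariant functor. The group $A_G$ acts on $E$ on the left, and
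\[ E(S)\cong A_G\times O^\circ(S^\circ),\qquad a\mapsto\big(a_*,(a_*^{-1}a_s)_{s\in S^\circ}\big). \]
The resulting map $E/A_G\to M_O$ is natural, and is a weak equivalence on each object. Since the action is free, we obtain weak equivalences
\begin{equation}\label{E:orbits} \Br(E,\II,\Delta^I)_{hA_G}\to\Br(E/A_G,\II,\Delta^I)\to Z_O(I). \end{equation}

\begin{lem}\label{L:ev}
Evaluation defines an $A_G$-equivariant weak equivalence
\[ \Br(E,\II,\Delta^I)\to(S^V)^I. \]
\end{lem}

\begin{proof}
Consider the poset of open sets $U\subset S^V$ which are disjoint unions of finitely many open round disks in $V$ and the complement $U_*$ of a closed round disk. Let $E_U(S)\subset E(S)$ be the open subspace where $\Delta(S)$ is mapped into $U$. Then $E_U$ is a subfunctor of $E$.

Given a point of $E(S)$, the poset of those $U$ for which it lies in $E_U(S)$ is cofiltered, as one sees by slightly enlarging the disks. Given a point of $(S^V)^I$, the poset of those $U$ for which it lies in $U^I$ is also cofiltered, as one sees by taking small disks about its coordinates and about $\infty$. Hence $E\simeq\hocolim E_U$ and $(S^V)^I\simeq\hocolim U^I$. It therefore suffices to show that $\Br(E_U,\II,\Delta^I)\to U^I$ is a weak equivalence.

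Let $T=\pi_0U$, pointed by $U_*$. Choose $c_t\in A_G$ with $U_t=c_t(\inter D_t)$ for each $t\in T$. Let $h\in A_G$ be multiplication by $1/2$, and define $b\in E_U(T)$ by $b_*=c_*h^{-1}$ and $b_t=c_th$ for $t\neq*$. We claim that the map $\II(-,T)\to E_U$ determined by $b$ is a weak equivalence on each object $S$.

Both sides are disjoint unions, over pointed maps $f\colon S\to T$, of products indexed by $T$. For $t\neq*$, the factor of $E_U(S)$ is identified with $O^\circ(f^{-1}(t))$ by $a\mapsto(c_t^{-1}a_s)$. On this factor our map scales the whole configuration by $1/2$. For $t=*$, the factor is identified with $O^\circ(\{\diamond\}\amalg f^{-1}(*)^\circ)$ by $a\mapsto(a_*^{-1}c_*,(a_*^{-1}a_s))$. On this factor our map halves the radius of the disk $\diamond$. Both maps are homotopy equivalences, which proves the claim.

It follows that $\Br(E_U,\II,\Delta^I)\simeq\Delta(T)^I$. Under this equivalence, evaluation becomes the $I$-th power of $b\colon\Delta(T)\to U$, which is a homotopy equivalence.
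\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:bar}]
Combine \eqref{E:orbits} with Lemma~\ref{L:ev} and the equivalence $G\to A_G$. All of the maps are natural in $I$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:small}}\label{S:smallproof}

\begin{smallprop}
Let $V$ be a locally isotropic representation of $G$.
\begin{enumerate}
\item If $G=SU(2)$ or $G=SU(2)\times SU(2)$, then $n\neq11$.
\item If $G=SU(2)$ and $n$ is $5$ or $7$, then $V$ is the sum of $\HH$ and a trivial representation.
\item Suppose that the commutator subgroup of $G$ is $SU(2)$, that $n=7$, and that $V$ has three pairwise nonproportional weights $\nu_1,\nu_2,\nu_3$ which span a plane. Then $\nu_1\pm\nu_2\pm\nu_3=0$ for some choice of signs.
\end{enumerate}
\end{smallprop}

In (3), the group $G$ is the product of a torus with $SU(2)$ or $U(2)$. So in all three parts we are concerned with an odd $n\geq5$, and $H^*(BG;\Z)$ is polynomial on generators of degrees $2$ and $4$.

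\begin{lem}\label{L:poly}
In these cases, $H^*(B;\F_p)$ is polynomial on $e$ and on the unique lifts of the generators of $H^*(BG;\F_p)$. It injects into $H^*(K(L_B,2);\F_p)$. Moreover, $e$ is a unit of $\Z_p$ times $(\mu_1\cdots\mu_N)^a$.
\end{lem}

\begin{proof}
The map $q^*$ is an isomorphism in degrees at most $4$, so it is surjective. By the Gysin sequence, $e$ is not a zero divisor and generates the kernel, which gives the first statement. The ring $H^*(K(L_B,2);\F_p)$ is finite over the domain $H^*(B;\F_p)$ and has the same Krull dimension, which gives the second. In particular, the image of $e$ is nonzero modulo $p$. Since the $\mu_j$ are primitive, the scalar in Proposition~\ref{P:odd}(2) is a unit.
\end{proof}

At $p=2$, let $w_i$ be the Stiefel--Whitney classes of the spherical fibration $q$. Then $\Sq^ie=w_ie$ and $q^*w_i=w_i(V)$. At $p=3$, let $v_i$ be its Wu classes. Then $P^ie=v_ie$, and $v_1$ restricts to $\sum\nu_i^2$ on $BT$.

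\begin{proof}[Proof of part \textup{(1)}]
Suppose that $n=11$, and take $p=2$. The cohomology of $B$ lies in degrees divisible by four. The Adem relation $\Sq^4\Sq^8=\Sq^{12}+\Sq^{11}\Sq^1+\Sq^{10}\Sq^2$ gives
\[ e^2=\Sq^4(w_8e)=(\Sq^4w_8+w_4w_8)\,e. \]
The classes $w_4$ and $w_8$ lie in the subalgebra generated in degree four, which is closed under Steenrod squares. So $e$ lies in this subalgebra, contrary to Lemma~\ref{L:poly}.
\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
Write $H^*(B;\F_p)=\F_p[x,e]$, with $x$ of degree four. We first take $p=2$ and show that $w_4\neq0$. If $n=5$, then the Adem relation $\Sq^2\Sq^4=\Sq^6+\Sq^5\Sq^1$ gives $e^2=\Sq^2(w_4e)$, and the claim follows.

Let $n=7$, and suppose that $w_4=0$. The classes $w_2$ and $w_6$ vanish for degree reasons. We work in $H^*(K(L_B,2);\F_2)$, which is polynomial on two generators. There $e=\ell_1\ell_2\ell_3\ell_4$ with each $\ell_j$ linear and nonzero, so the total Stiefel--Whitney class is $\prod(1+\ell_j)$. Our assumption says that $\prod(z+\ell_j)=z^4+e$ as polynomials in $z$, and hence $e=\ell_1^4$. Also $\Sq^2x=0$, which forces $x=\ell^2$ for some linear form $\ell$.

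By Lemma~\ref{L:poly}, the forms $\ell$ and $\ell_1$ are independent. Both are invariant under $W$, so $W$ acts trivially on $L_B/2$. A matrix over $\Z_2$ of finite order which is congruent to the identity modulo $2$ has order at most two. Thus $W$ is generated by commuting reflections, and its degrees are at most $2$. This contradicts Proposition~\ref{P:odd}(1), since $m=4$.

So $w_4(V)\neq0$ in both dimensions. Every irreducible real representation of $SU(2)$ of dimension at most seven, other than $\HH$, has only even weights and hence trivial Stiefel--Whitney classes. Therefore $V$ contains $\HH$.

It remains to exclude the sum of $\HH$ and the adjoint representation. Take $p=3$. The weights are $1,1,2$, and $1+1+4=0$ in $\F_3$, so $v_1=0$ and $P^1e=0$. Write $v_3=\alpha x^3+\beta xe$. The Adem relation $P^1P^3=P^4$ gives
\[ e^3=P^1(v_3e)=\beta\,(P^1x)\,e^2. \]
Hence $e=\beta P^1x$ and $\beta\neq0$. This is impossible, since $q^*e=0$ while $P^1$ is nonzero on $H^4(BSU(2);\F_3)$.
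\end{proof}

\begin{proof}[Proof of part \textup{(3)}]
Let $p$ be any prime. Since $\dim V^T=1$, we have $a=1$ and $N=4$. Number the $\mu_j$ so that $\nu_i$ is proportional to $\mu_{i+1}|_{\ft}$. By Lemma~\ref{L:poly}, the class $e$ is a unit times $\mu_1\mu_2\mu_3\mu_4$, so each factor $\theta_{T'}$ of Lemma~\ref{L:factor} is a unit times a product of some of the $\mu_j$. Its restriction to $\ft$ determines which ones.

Taking $T'=T$ shows that $\nu_1\nu_2\nu_3$ is a unit times $(\mu_2\mu_3\mu_4)|_{\ft}$. Taking $T'$ to be the identity component of $\ker\nu_i$ gives the same statement with $\nu_i$ and $\mu_{i+1}$ omitted. Hence each $\nu_i$ is a unit times $\mu_{i+1}|_{\ft}$.

The four vectors $\mu_j$ span a space of dimension three, so they satisfy a linear relation which is unique up to a scalar. The group $W$ permutes them transitively, up to units. It follows that all four coefficients have the same $p$-adic valuation. Restricting to $\ft$, we see that the three coefficients of the linear relation among the $\nu_i$ have the same $p$-adic valuation. That relation is defined over $\Q$, and $p$ was arbitrary, so its coefficients agree up to sign.
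\end{proof}

\subsection{Proof of Proposition~\ref{P:orbits}}\label{S:orbitproof}

\begin{orbitprop}
Up to isomorphism, the pair $(W',\lambda)$ is one of those in the list \textup{(a)--(h)}.
\end{orbitprop}

\begin{proof}
Let $h$ be the largest degree of $W'$ and let $\mathcal O=W'\lambda$. We know that $aN=m\leq h$ and $m\geq2$. Over $\Q_2$, we have $N=|\mathcal O|/2$ if $-\lambda\in\mathcal O$, and $N=|\mathcal O|$ otherwise. Also, $a=2$ if $\lambda$ is a root of a reflection, and $a=1$ otherwise. In particular, $|\mathcal O|\leq2h$.

The stabilizer of a vector is a parabolic subgroup \cite{lt}. So for an irreducible group, the sizes of the nonzero orbits are the indices of the proper parabolic subgroups. The following table lists all those which are at most twice the largest degree.
\[ \begin{array}{c|c|c|l}
\text{group} & h & \text{orbits of size } h & \text{orbits of size in } (h,2h] \\ \hline
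A_r & r+1 & x_{r+1} & 6\ (r=2),\quad 6\ (r=3),\quad 10\ (r=4) \\
B_r,\ r\geq2 & 2r & x_r & 8\ (r=2),\quad 8,\,12\ (r=3),\quad 16\ (r=4) \\
D_r,\ r\geq4 & 2r-2 & \text{none} & 2r,\quad 16\ (r=5) \\
G_2 & 6 & \text{roots} & 12 \\
F_4 & 12 & \text{none} & 24
\end{array} \]
The two orbits of root lines of $B_2$ are exchanged by an automorphism, and the three kinds of orbits of size $8$ for $D_4$ are permuted by triality. For $E_6$, $E_7$, $E_8$ and $G_{24}$, the smallest orbits have sizes at least $27$, $56$, $240$ and $42$, while $2h$ is $24$, $36$, $60$ and $28$. In every case, a nonzero orbit has at least $h$ elements.

Since $m\geq2$, the group $W'$ is nontrivial. The orbit $\mathcal O$ is the product of the orbits $\mathcal O_i$ of the components of $\lambda$ under the irreducible factors. Number these factors so that the first has largest degree $h$.

If there are at least two factors, then $|\mathcal O|\geq2h$. So equality holds, there are exactly two factors, $|\mathcal O_1|=h$, the second factor is $A_1$, and $-\lambda\in\mathcal O$. The last condition forces $c=0$ and excludes $A_r$ with $r\geq2$ as the first factor. This gives (d) or (h).

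If there is one factor and $c\neq0$, then $-\lambda\notin\mathcal O$, so $|\mathcal O|=h$. This gives (a), (c), or (h).

Finally, suppose that there is one factor and $c=0$. The orbits of size $h$ give (a), (b), or (h). A larger orbit must contain $-\lambda$ and must not consist of roots. The orbits of size $10$ for $A_4$ and $16$ for $D_5$ do not contain $-\lambda$. An orbit of size $6$ for $A_2$ contains $-\lambda$ only if it consists of roots. The orbits of size $12$ for $B_3$ and $24$ for $F_4$ consist of roots. The remaining orbits give (e) for $A_3$ and $D_r$, (f) for $B_3$ and $B_4$, (g) for $B_2$, and (h) for $G_2$. In each case the value of $m$ is computed from $m=aN$.
\end{proof}

\end{document}
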